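\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NP}{\textup{\texttt{NP}}}
\newcommand{\Poly}{\textup{\texttt{P}}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\LCSP}{\operatorname{LCSP}}
\newcommand{\FCSP}{\operatorname{FCSP}}
\newcommand{\Part}{\operatorname{Part}}
\newcommand{\maj}{\operatorname{maj}}

\begin{document}
\title[A dichotomy for compatible colouring problems]{A dichotomy for compatible colouring problems with digraph constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feder and Hell showed that list constraint problems in which every pair of variables is constrained are \NP-complete or solvable in quasi-polynomial time. We obtain a polynomial time dichotomy when the compulsory constraints are of compatible colouring type. The domain, the lists and the number of colours are unrestricted, and arbitrary further digraph constraints are allowed. The boundary is the existence of a Taylor polymorphism of an explicit finite structure. We also obtain a dichotomy for all list matrix partition problems that avoid one $3\times3$ configuration. The algorithm runs a local consistency check on exponentially many tractable subinstances at once, and stores the survivors using a partial majority operation and a rank bound.
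\end{abstract}
\maketitle

The Dichotomy Conjecture of Feder and Vardi \cite{FV} is now a theorem of Bulatov \cite{Bul17} and Zhuk \cite{Zhu}: a constraint satisfaction problem over a finite template is in \Poly\ or is \NP-complete, and polymorphisms decide which. For some classes of digraph templates much finer information is available. Jackson, Kowalski and Niven \cite{JKN}, for example, determine the main polymorphism properties of every semicomplete digraph.

Less is known when it is the \emph{instance} that must be complete, in the sense that every pair of variables carries a constraint. This happens in the list matrix partition problems of Feder, Hell, Klein and Motwani \cite{FHKM}, where edges and non-edges both impose conditions. It also happens in \emph{$3$-compatible colouring}: the edges of a complete graph are coloured with three colours, and the vertices are to be coloured so that no edge has the same colour as both of its ends. The dichotomy theorem does not apply to such problems, because completeness prevents the free use of gadgets.

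Feder and Hell \cite{FH} called these problems \emph{full} and proved a quasi-dichotomy: the list versions are \NP-complete or solvable in time $n^{O(\log n)}$. Whether the second alternative can be made polynomial is a long-standing question. Even $3$-compatible colouring was open for some years. It was brought down to $n^{O(\log n/\log\log n)}$ by Feder, Hell, Kr\'al' and Sgall \cite{FHKS}, and to polynomial time by Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk \cite{CPPW}. Together with Cameron, Eschen, Ho\`ang and Sritharan \cite{CEHS}, this settled the list partition problems for symmetric matrices of order at most four. There is a real obstacle to a general method. The quasi-polynomial algorithms cover all solutions by tractable subinstances with smaller lists. By Bousquet, Lagoutte and Thomass\'e \cite{BLT} and G\"o\"os \cite{Goo}, no such cover of polynomial size exists in general, even for $3$-compatible colouring.

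In this article we remove the quasi-polynomial bound for a class of full problems with lists of any size.
\begin{enumerate}
\item We prove a \Poly\ versus \NP-complete dichotomy for compatible colouring problems with any number of colours, any subset-closed family of lists and any finite set of further binary constraints (Theorem~\ref{thm:main}). The tractable side contains $3$-compatible colouring. It also contains \Poly-complete problems, so the $2$-satisfiability reasoning available for two-element lists does not suffice.
\item We prove a dichotomy for list matrix partition problems, on graphs or digraphs, whenever the matrix and the permitted lists avoid one $3\times3$ configuration (Theorem~\ref{thm:matrix}).
\item Both results come from one algorithm (Theorem~\ref{thm:algorithm}). It does not list a cover. Instead it treats the set of subinstances that survive a step of local consistency as a truth value, and shows that these truth values have polynomial size representations.
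\end{enumerate}
We do not settle the question of Feder and Hell in general. Section~\ref{sec:conc} explains where the method stops.

Several ingredients have earlier sources. Repairing a known solution by a search tree with few leaves is the central idea of \cite{CPPW}. The bounded overlap of sparse and dense parts comes from \cite{FHKM}. Pruning a family to a linear basis is the rank-based method of Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN}. Our representations are modelled on those of the Maltsev and few subpowers algorithms \cite{BD,IMMVW}, and the use of general truth values in a Datalog computation is familiar from provenance semirings \cite{GKT}.

Section~\ref{sec:pre} defines the problems and Section~\ref{sec:poly} collects the polymorphisms we need. Section~\ref{sec:flags} introduces a way of indexing tractable subinstances. Section~\ref{sec:rep} constructs the representations, and Section~\ref{sec:alg} uses them to complete the algorithm. The two dichotomies are proved in Sections~\ref{sec:colour} and~\ref{sec:matrix}.

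\section{Preliminaries: Digraphs, lists and full instances}\label{sec:pre}

\subsection{List CSPs}
Fix a finite set $D$ and a set $\Gamma$ of binary relations on $D$. Thus $\Gamma$ is a family of digraphs on a common vertex set, with loops allowed. A \emph{list family} is a family $\mathcal S$ of subsets of $D$ that is closed under taking subsets.

An instance of $\LCSP(\Gamma,\mathcal S)$ has a finite set $V$ of variables, a list $L(v)\in\mathcal S$ for each $v\in V$, and constraints $(u,v,R)$ with $u\ne v$ and $R\in\Gamma$. A \emph{partial solution} is a map $\alpha$ on a subset of $V$ that respects the lists and satisfies $(\alpha(u),\alpha(v))\in R$ for each constraint $(u,v,R)$ within its domain. It is a \emph{solution} if its domain is $V$. Throughout, $n=|V|$.

An \emph{$\ell$-strategy} is a nonempty family of partial solutions, with domains of size at most $\ell$, having two properties. It is closed under restriction, and each member with fewer than $\ell$ variables extends within the family to any further variable. The same definition applies to the CSP of any relational structure.

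\subsection{Full instances}
A relation $E$ on $D$ is \emph{multipartite} if
\[
E=D^2\setminus(X_1^2\cup\dots\cup X_s^2)
\]
for pairwise disjoint nonempty sets $X_1,\dots,X_s\subseteq D$, called its \emph{parts}. The constraint $E$ forbids its two variables to take values in the same part. Vertices outside the parts have loops and are adjacent to every vertex. The relation $E$ need not have any such vertices.

\begin{defn}
Let $\Delta\subseteq\Gamma$ be a nonempty set of multipartite relations and let $r\ge2$. The problem $\FCSP_r(\Gamma,\Delta,\mathcal S)$ is $\LCSP(\Gamma,\mathcal S)$ restricted to instances in which, among any $r$ variables, some two carry a constraint from $\Delta$.
\end{defn}

For $r=2$ the constraints from $\Delta$ colour the edges of a complete graph on $V$. In $3$-compatible colouring, $D=\{1,2,3\}$ and $\Gamma=\Delta=\{E_1,E_2,E_3\}$, where $E_i$ has the single part $\{i\}$.

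\section{Polymorphisms and bounded width}\label{sec:poly}

A \emph{polymorphism} of a structure $\mathbb B$ is a homomorphism $\mathbb B^j\to\mathbb B$. We use the standard notion of a Taylor polymorphism; semilattice operations and weak near unanimity operations are examples. If $\mathbb B$ has all unary relations then its polymorphisms are \emph{conservative}: they always return one of their arguments.

The next theorem combines published results. The hardness statement is due to Bulatov, Jeavons and Krokhin \cite{BJK}. Item (1) is Kazda's theorem \cite{Kaz}, which uses Barto and Kozik \cite{BK}. Item (2) is Bulatov's three operations proposition \cite{Bul11}, together with Kazda's proof that affine pairs do not occur.

\begin{thm}\label{thm:known}
Let $\mathbb B$ be a finite structure that has all unary relations and whose other relations are binary. If $\mathbb B$ has no Taylor polymorphism then $\CSP(\mathbb B)$ is \NP-complete. Otherwise the following hold.
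\begin{enumerate}
\item There is an $\ell\ge1$ such that every instance of $\CSP(\mathbb B)$ with an $\ell$-strategy has a solution.
\item There are polymorphisms $f(x,y)$ and $g(x,y,z)$ such that, on each two-element subset, either $f$ is a semilattice operation, or $f$ is the first projection and $g$ is the majority operation.
\end{enumerate}
\end{thm}

To handle a restricted list family we use a variant of the structured union of \cite{JKN}.

\begin{defn}
For a list family $\mathcal T$, the structure $\mathbb B(\Gamma,\mathcal T)$ has universe $\{(S,x)\mid x\in S\in\mathcal T\}$. It has all unary relations and, for $R\in\Gamma$ and $S,T\in\mathcal T$, the relation
\[
R_{S,T}=\{((S,x),(T,y))\mid x\in S,\ y\in T,\ (x,y)\in R\}.
\]
The set $\{S\}\times S$ is called the \emph{sort} $S$.
\end{defn}

An empty structure is counted as having a Taylor polymorphism.

\begin{lem}\label{lem:m}
If $\mathbb B(\Gamma,\mathcal T)$ has no Taylor polymorphism then $\LCSP(\Gamma,\mathcal T)$ is \NP-complete. Otherwise there is an $\ell\ge1$ such that every instance of $\LCSP(\Gamma,\mathcal T)$ with an $\ell$-strategy has a solution. In that case there is also a partial ternary operation $m$, defined on the triples whose set of entries lies in $\mathcal T$, with the following properties.
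\begin{enumerate}
\item[(M1)] The value of $m$ is one of its arguments.
\item[(M2)] If $(x_i,y_i)\in R\in\Gamma$ for $i=1,2,3$, and $m$ is defined on both triples, then $(m(x_1,x_2,x_3),m(y_1,y_2,y_3))\in R$.
\item[(M3)] Suppose that $R\in\Gamma$ and $(x,x)\notin R$, while $(x,y)$, $(y,x)$, $(x,y')$ and $(y',x)$ lie in $R$. Then $m$ does not return $x$ on any ordering of $x,y,y'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\mathbb B=\mathbb B(\Gamma,\mathcal T)$. In an instance of $\CSP(\mathbb B)$, variables in no binary constraint can be checked separately. Every other variable is confined to one sort, or the instance is rejected. Unary constraints and constraints with a repeated variable then determine a list within that sort. This reduces $\CSP(\mathbb B)$ to $\LCSP(\Gamma,\mathcal T)$, and proves the hardness claim.

Conversely, an instance of $\LCSP(\Gamma,\mathcal T)$ becomes an instance of $\CSP(\mathbb B)$ on confining each $v$ to the sort $L(v)$. The partial solutions of the two instances correspond, so the claim about $\ell$ follows from Theorem~\ref{thm:known}(1).

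Take $f,g$ from Theorem~\ref{thm:known}(2) and, as in \cite{Kaz}, form the polymorphism
\[
h(a,b,c)=g\bigl(f(f(a,b),c),\ f(f(b,c),a),\ f(f(c,a),b)\bigr).
\]
Define $m$ on a triple by evaluating $h$ in the sort given by its set of entries. Then (M1) and (M2) hold because $h$ preserves the unary relations and the relations $R_{S,T}$.

For (M3), work in the sort $\{x,y,y'\}$, and let $\bar x$ be an ordering of $x,y,y'$. Suppose first that $f$ is not a semilattice operation on $\{x,y\}$. Then $h$ is the majority operation on this pair. Let $\bar y$ have $y$ in the position where $\bar x$ has $x$, and $x$ in the other two positions. The triples $\bar x$ and $\bar y$ are coordinatewise related by $R$, and $h(\bar y)=x$. Hence $(h(\bar x),x)\in R$, so $h(\bar x)\ne x$. The same argument applies to $\{x,y'\}$.

It remains to consider the case where $f$ is a semilattice operation on both pairs. We have $(f(x,y),f(y,x))\in R$, and $(x,x)\notin R$, so $f(x,y)=f(y,x)=y$. Likewise $f(x,y')=f(y',x)=y'$. Thus, within this sort, $f$ returns $x$ only on $(x,x)$. None of the three arguments of $g$ in $h(\bar x)$ is $x$, and so $h(\bar x)\ne x$.
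\end{proof}

\section{Flags and patterns}\label{sec:flags}

In Sections~\ref{sec:flags}--\ref{sec:alg} we fix $\Gamma$ and $\mathcal T$ such that $\mathbb B(\Gamma,\mathcal T)$ has a Taylor polymorphism, and take $\ell$ and $m$ from Lemma~\ref{lem:m}. Let $I$ be an instance with constraints from $\Gamma$ and with arbitrary lists $L(v)\subseteq D$. We describe a family of subinstances of $I$ whose lists lie in $\mathcal T$.

A \emph{flag} at $v$ is a pair $(v,X)$, with $X\subseteq D$, for which some $R\in\Gamma$ satisfies
\begin{equation}\label{eq:flag}
(x,x)\notin R\quad\text{and}\quad(x,y),(y,x)\in R
\qquad\text{for all }x\in L(v)\cap X,\ y\in L(v)\setminus X.
\end{equation}
A \emph{flag system} is a set $\Phi$ of flags together with a collection of two-element subsets of $\Phi$, called \emph{clashes}. A \emph{pattern} is a subset of $\Phi$. A pattern is \emph{legal} if it contains no clash, and \emph{$j$-legal} if it is a union of $j$ legal patterns. The pattern of a partial assignment $\alpha$ is
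\[
[\alpha]=\{(v,X)\in\Phi\mid \alpha(v)\text{ is defined and lies in }X\}.
\]

A flag should be read as a permission. For a pattern $\sigma$, let
\[
L_\sigma(v)=\{x\in L(v)\mid (v,X)\in\sigma\text{ whenever }(v,X)\in\Phi\text{ and }x\in X\},
\]
and let $I_\sigma$ be $I$ with these lists. The partial solutions of $I_\sigma$ are the partial solutions $\alpha$ of $I$ with $[\alpha]\subseteq\sigma$. The variable $v$ is \emph{bad} for $\sigma$ if $L_\sigma(v)\notin\mathcal T$. This depends only on the flags of $\sigma$ at $v$. The pattern is \emph{tame} if no variable is bad. Subsets of tame patterns are tame.

\begin{defn}
A flag system is \emph{$k$-sparse} if
\begin{enumerate}
\item[(S1)] the pattern of every solution of $I$ is legal and tame, and
\item[(S2)] every $4$-legal pattern has at most $k$ bad variables.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:algorithm}
For fixed $k$, there is a polynomial time algorithm that takes $I$ and a $k$-sparse flag system, and decides whether $I$ has a solution.
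\end{thm}

The proof is completed in Section~\ref{sec:alg}. Until then we fix a $k$-sparse flag system. Note that $|\Phi|\le2^{|D|}n$. Our first lemma is the only place where linear algebra is used.

\begin{lem}\label{lem:rank}
There is a number $N=O(n^k)$ with the following properties.
\begin{enumerate}
\item From a family $\mathcal F$ of patterns one can compute in polynomial time a subfamily $\mathcal F'$ of size at most $N$ such that, for every pattern $\rho$, if $\sigma\cup\rho$ is $4$-legal for all $\sigma\in\mathcal F$ and tame for some $\sigma\in\mathcal F$, then it is tame for some $\sigma\in\mathcal F'$.
\item If $\sigma_i\cup\rho_j$ is $4$-legal for all $i,j\le s$, and is tame exactly when $i=j$, then $s\le N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be the number of pairs $(W,\kappa)$ in which $W\subseteq V$ has size at most $k$ and $\kappa$ is a set of flags at variables of $W$. Associate with $\sigma$ a vector $\chi(\sigma)\in\mathbb Q^N$. Its $(W,\kappa)$-coordinate is $1$ if the flags of $\sigma$ at $W$ form exactly the set $\kappa$, and is $0$ otherwise. Associate with $\rho$ the linear functional $\lambda_\rho$ whose $(W,\kappa)$-coefficient is $(-1)^{|W|}$ if every variable of $W$ is bad for $\kappa\cup\rho$, and is $0$ otherwise.

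Suppose that $\sigma\cup\rho$ is $4$-legal, and let $F$ be its set of bad variables. Then $|F|\le k$ by (S2), so
\[
\lambda_\rho(\chi(\sigma))=\sum_{W\subseteq F}(-1)^{|W|}=
\begin{cases}1&\text{if $\sigma\cup\rho$ is tame,}\\0&\text{otherwise.}\end{cases}
\]
For (1), choose $\mathcal F'$ so that its vectors form a basis for the span of $\chi(\mathcal F)$. A functional that is nonzero on the span is nonzero on the basis. In (2), the vectors $\chi(\sigma_i)$ are linearly independent.
\end{proof}

We call the passage from $\mathcal F$ to $\mathcal F'$ \emph{pruning}. Let $\maj(\sigma_1,\sigma_2,\sigma_3)$ denote the set of flags lying in at least two of the three patterns.

\begin{defn}
A set $P$ of tame patterns is \emph{closed} if
\begin{enumerate}
\item[(C1)] every tame pattern containing a member of $P$ lies in $P$, and
\item[(C2)] $\maj(\sigma_1,\sigma_2,\sigma_3)\in P$ whenever $\sigma_1,\sigma_2,\sigma_3\in P$ have tame union.
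\end{enumerate}
\end{defn}

Intersections of closed sets are closed. The following is a form of the Baker--Pixley argument \cite{BP}.

\begin{lem}\label{lem:helly}
Let $P$ be closed and $\sigma\in P$. If $\sigma\setminus Z\notin P$, then $\sigma\setminus Y\notin P$ for some $Y\subseteq Z$ with $|Y|\le2$.
\end{lem}

\begin{proof}
Choose a minimal $Y\subseteq Z$ with $\sigma\setminus Y\notin P$. If $p_1,p_2,p_3\in Y$ are distinct, then the three patterns $\sigma\setminus(Y\setminus\{p_i\})$ lie in $P$. Their union is tame and their majority is $\sigma\setminus Y$, contradicting (C2).
\end{proof}

\section{Representations of closed sets}\label{sec:rep}

A closed set may have exponentially many minimal members. We store only enough members to find one that can be combined tamely with an unknown solution.

\begin{defn}\label{def:rep}
A \emph{representation} of a closed set $P$ consists of a family $P[Y]$ for each $Y\subseteq\Phi$ with $|Y|\le2$. The family $P[Y]$ consists of at most $N$ legal members of $P$ disjoint from $Y$, and satisfies the following condition.
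\begin{enumerate}
\item[(R)] If $\pi\in P$ is legal and disjoint from $Y$, and $\rho\supseteq\pi$ is tame and $3$-legal, then $\tau\cup\rho$ is tame for some $\tau\in P[Y]$.
\end{enumerate}
We say that $P$ is \emph{given} if we have a representation of $P$ and a polynomial time test for membership in $P$.
\end{defn}

\begin{lem}\label{lem:union}
If $P_1,\dots,P_s$ are given and their union is closed, then a representation of the union can be computed in polynomial time.
\end{lem}

\begin{proof}
For each $Y$, prune $P_1[Y]\cup\dots\cup P_s[Y]$. Lemma~\ref{lem:rank}(1) applies because the union of a legal pattern and a $3$-legal pattern is $4$-legal.
\end{proof}

Intersections need more work. The union of a member of $P$ and a member of $P'$ lies in $P\cap P'$ if it is tame, but it may contain clashes. Removing a flag to resolve a clash can force us to add others. The next lemma shows that there are only polynomially many ways in which this process needs to be carried out.

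\begin{lem}\label{lem:repair}
Let $P,P'$ be given and let $Q=P\cap P'$. From a $2$-legal pattern $\eta\in Q$ and disjoint sets $A_0,Y_0\subseteq\Phi$, one can compute in polynomial time a family $\mathcal O$ of $2$-legal members of $Q$ with the following properties.
\begin{enumerate}
\item Each $\eta'\in\mathcal O$ is disjoint from $Y_0$, and each clash in $\eta'$ is contained in $\eta\setminus A_0$.
\item Suppose that $\pi\in Q$ is legal, contains $A_0$ and is disjoint from $Y_0$, and that $\eta\cup\pi$ is tame. Then $\eta'\subseteq\eta\cup\pi$ for some $\eta'\in\mathcal O$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a pattern $A\supseteq A_0$ \emph{admissible} if it is legal and disjoint from $Y_0$, and $\eta\cup A$ is tame. If $A_0$ is not admissible then no $\pi$ as in (2) exists, and we return the empty family. Otherwise we grow a tree of admissible patterns with root $A_0$.

At a node $A$, let $Z(A)$ consist of $Y_0$ and all flags that clash with a member of $A$. Put $\eta_A=(\eta\cup A)\setminus Z(A)$. If $\eta_A\in Q$, we place $\eta_A$ in $\mathcal O$ and make $A$ a leaf. No clash in $\eta_A$ meets $A$, so (1) holds. It also follows that $\eta_A$ is $2$-legal: its intersection with $\eta$ is $2$-legal, and its other flags lie in no clash within $\eta_A$.

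Suppose instead that $\eta_A\notin Q$, say $\eta_A\notin P$. We have $\eta\cup A\in P$ by (C1). Using Lemma~\ref{lem:helly} and the membership test, find $Y\subseteq Z(A)$ with $|Y|\le2$ and $(\eta\cup A)\setminus Y\notin P$. Call a pattern $B\supseteq A$ \emph{sufficient} if $(\eta\cup B)\setminus Y\in P$.

For each $\tau\in P[Y]$ such that $\eta\cup A\cup\tau$ is tame, the pattern $A\cup\tau$ is sufficient by (C1). Sufficiency is monotone between $A$ and $A\cup\tau$, so greedy deletion yields a minimal sufficient $B\subseteq A\cup\tau$. The children of $A$ are the distinct admissible patterns $B$ obtained in this way. Each strictly contains $A$.

The key property of such a minimal $B$ is the following.
\begin{equation}\label{eq:forced}
\text{If $\pi\in P$ is disjoint from $Y$ and $\eta\cup B\cup\pi$ is tame, then }B\subseteq A\cup(\pi\setminus\eta).
\end{equation}
To prove it, apply (C2) to obtain
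\[
\mu=\maj\bigl((\eta\cup B)\setminus Y,\ \pi,\ \eta\cup A\bigr)\in P.
\]
The pattern $\mu$ is disjoint from $Y$, and each flag of $\mu$ outside $\eta\cup A$ lies in $B\cap\pi$. By (C1), the pattern $A\cup((B\cap\pi)\setminus\eta)$ is therefore sufficient. It equals $B$ by minimality, proving \eqref{eq:forced}.

We next bound the size of the tree. Suppose that $B,B'$ are children of $A$ and that $\eta\cup B\cup B'$ is tame. Applying \eqref{eq:forced} with $\pi=(\eta\cup B')\setminus Y$ gives $B\subseteq B'$, and symmetry gives $B=B'$. Patterns increase along branches, so if $A_1,\dots,A_s$ are the leaves, then $A_i\cup(\eta\cup A_j)$ is tame exactly when $i=j$. All these unions are $4$-legal. Lemma~\ref{lem:rank}(2) gives $s\le N$. The depth is at most $|\Phi|$, so the tree is constructed in polynomial time.

Finally, let $\pi$ be as in (2). The root is contained in $\pi$. Let $A\subseteq\pi$ be a node with $\eta_A\notin Q$, and use the notation above. Since $\pi$ is legal and avoids $Y_0$, it is disjoint from $Z(A)$, and hence from $Y$. Condition (R), with $\rho=\eta\cup\pi$, gives $\tau\in P[Y]$ such that $\tau\cup\eta\cup\pi$ is tame. The minimal pattern $B$ obtained from $\tau$ lies in $\pi$, by \eqref{eq:forced}. It is therefore admissible and is a child of $A$. Continuing, we reach a node $A\subseteq\pi$ with $\eta_A\in\mathcal O$, and $\eta_A\subseteq\eta\cup\pi$.
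\end{proof}

\begin{pro}\label{pro:intersection}
If $P$ and $P'$ are given, then a representation of $Q=P\cap P'$ can be computed in polynomial time.
\end{pro}

\begin{proof}
Say that a family $\mathcal F\subseteq Q$ is \emph{adequate} if, for every legal $\pi\in Q$, there is $\eta\in\mathcal F$ with $\eta\cup\pi$ tame. Pruning an adequate family of $2$-legal patterns preserves adequacy.

\emph{Step 1: an adequate family.} Let $\mathcal F_0$ consist of the tame unions $\omega\cup\omega'$ with $\omega\in P[\varnothing]$ and $\omega'\in P'[\varnothing]$. These are $2$-legal and lie in $Q$. Given a legal $\pi\in Q$, use (R) to choose $\omega$ for $\rho=\pi$, and then $\omega'$ for $\rho=\pi\cup\omega$. This shows that $\mathcal F_0$ is adequate.

\emph{Step 2: removing clashes.} List $\Phi$ as $p_1,\dots,p_s$. We construct adequate families $\mathcal F_j$ of $2$-legal patterns such that no clash within a member of $\mathcal F_j$ involves any of $p_1,\dots,p_j$. For each $\eta\in\mathcal F_{j-1}$, apply Lemma~\ref{lem:repair} twice, with
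\[
(A_0,Y_0)=(\{p_j\},\varnothing)\qquad\text{and}\qquad(A_0,Y_0)=(\varnothing,\{p_j\}).
\]
Collect all outputs and prune them to obtain $\mathcal F_j$. Part (1) of the lemma gives the condition on clashes. Every $\pi$ either contains or omits $p_j$, so part (2) gives adequacy. The last family $\mathcal F_s$ consists of legal patterns.

\emph{Step 3: the representation.} Fix $Y$ with $|Y|\le2$. For each $\eta\in\mathcal F_s$, and each set $K$ of flags located at no more than $k$ variables, apply Lemma~\ref{lem:repair} with $(A_0,Y_0)=(\varnothing,Y\cup K)$. There are polynomially many choices of $K$. All outputs are legal members of $Q$ disjoint from $Y$. Prune them to obtain $Q[Y]$.

To verify (R), take $\pi$ and $\rho$ as in that condition, and choose $\eta\in\mathcal F_s$ with $\eta\cup\pi$ tame. The pattern $\eta\cup\rho$ is $4$-legal, so its set $F$ of bad variables has size at most $k$. Let $K$ consist of the flags at $F$ that are not in $\pi$. Lemma~\ref{lem:repair}(2) gives an output $\eta'\subseteq\eta\cup\pi$ disjoint from $K$. At variables in $F$, the flags of $\eta'$ lie in $\pi\subseteq\rho$, so these variables are not bad for $\eta'\cup\rho$. The other variables are not bad even for the larger pattern $\eta\cup\rho$. Thus $\eta'\cup\rho$ is tame, and pruning retains a pattern with this property.
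\end{proof}

\section{Local consistency for all patterns at once}\label{sec:alg}

For a tame pattern $\sigma$, let $H_0(\sigma)$ be the set of partial solutions of $I_\sigma$ on at most $\ell$ variables. Let $H_{t+1}(\sigma)$ consist of those $\alpha\in H_t(\sigma)$ with the following property: every restriction $\beta$ of $\alpha$ to fewer than $\ell$ variables extends, to any one further variable, within $H_t(\sigma)$. These families are closed under restriction, decrease with $t$ and increase with $\sigma$.

Let $t^*$ be the number of partial solutions of $I$ on at most $\ell$ variables. This is polynomial in $n$, and the sequence $H_t(\sigma)$ is constant from $t^*$ onwards. If its limit is nonempty then it is an $\ell$-strategy. Conversely, the restrictions of a solution of $I_\sigma$ are never removed. Since the lists of $I_\sigma$ lie in $\mathcal T$, Lemma~\ref{lem:m} gives
\begin{equation}\label{eq:width}
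I_\sigma\text{ has a solution}\iff H_{t^*}(\sigma)\text{ contains the empty assignment}.
\end{equation}

\begin{lem}\label{lem:closure}
Suppose that $\sigma_1\cup\sigma_2\cup\sigma_3$ is tame, and that $\alpha_i\in H_t(\sigma_i)$ for $i=1,2,3$ have a common domain. Then the pointwise value $\alpha=m(\alpha_1,\alpha_2,\alpha_3)$ is defined and lies in $H_t(\maj(\sigma_1,\sigma_2,\sigma_3))$.
\end{lem}

\begin{proof}
The three values at $v$ lie in $L_{\sigma_1\cup\sigma_2\cup\sigma_3}(v)\in\mathcal T$, so $\alpha$ is defined. By (M1) and (M2) it is a partial solution of $I$. Let $(v,X)\in[\alpha]$. At least one $\alpha_i(v)$ lies in $X$, by (M1). If exactly one does, then it equals $\alpha(v)$, which contradicts (M3) and \eqref{eq:flag}. So $(v,X)$ lies in at least two of the $\sigma_i$. This proves the case $t=0$.

For the inductive step, fix a restriction of $\alpha$ to fewer than $\ell$ variables and a further variable $v$. Extend the corresponding restrictions of the $\alpha_i$ to $v$ within the families $H_t(\sigma_i)$. Applying $m$ and the induction hypothesis gives the required extension.
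\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
For a partial solution $\alpha$ of $I$ on at most $\ell$ variables, put
\[
P_t(\alpha)=\{\sigma\mid\sigma\text{ is tame and }\alpha\in H_t(\sigma)\}.
\]
For a partial solution $\beta$ on fewer than $\ell$ variables and a variable $v$ outside its domain, let $U_t(\beta,v)$ be the union of the sets $P_t(\alpha)$ over the partial solutions $\alpha$ that extend $\beta$ by $v$. Then
\begin{equation}\label{eq:recursion}
P_{t+1}(\alpha)=P_t(\alpha)\cap\bigcap_{\beta,v}U_t(\beta,v),
\end{equation}
where $\beta$ ranges over the restrictions of $\alpha$ to fewer than $\ell$ variables, and $v$ over the variables outside the domain of $\beta$.

All these sets are closed. Condition (C1) is monotonicity in $\sigma$. Condition (C2) follows from Lemma~\ref{lem:closure}, because $m(\alpha,\alpha,\alpha)=\alpha$ and $m$ sends three extensions of $\beta$ to an extension of $\beta$. Membership in each set, and in each partial intersection in \eqref{eq:recursion}, is tested in polynomial time by computing $H_t(\sigma)$.

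The set $P_0(\alpha)$ consists of the tame patterns containing $[\alpha]$. To represent it, take $P_0(\alpha)[Y]=\{[\alpha]\}$ if $[\alpha]$ is legal, tame and disjoint from $Y$, and take the empty family otherwise. Lemma~\ref{lem:union} and Proposition~\ref{pro:intersection} now compute representations of all the sets for $t\le t^*$. There are polynomially many operations, and the same polynomial bounds the size of every representation.

Let $P$ be the set $P_{t^*}(\alpha)$ for the empty assignment $\alpha$. We accept exactly when $P[\varnothing]$ is nonempty. If $\sigma\in P[\varnothing]$, then $I_\sigma$ has a solution by \eqref{eq:width}, and hence so does $I$. Conversely, if $I$ has a solution with pattern $\pi$, then $\pi$ is legal and tame by (S1), and $\pi\in P$ by \eqref{eq:width}. Condition (R), with $\rho=\pi$, shows that $P[\varnothing]$ is nonempty.
\end{proof}

\section{Compatible colourings}\label{sec:colour}

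Let $\mathcal S_\Delta$ be the family of those $S\in\mathcal S$ for which some $E\in\Delta$ has all its parts disjoint from $S$. These are the lists on which one of the compulsory constraints is vacuous.

\begin{thm}\label{thm:main}
Let $\Gamma$ be any set of binary relations on a finite set, let $\Delta\subseteq\Gamma$ be a nonempty set of multipartite relations, let $\mathcal S$ be any list family and let $r\ge2$. If $\mathbb B(\Gamma,\mathcal S_\Delta)$ has a Taylor polymorphism, then $\FCSP_r(\Gamma,\Delta,\mathcal S)$ is in \Poly. Otherwise it is \NP-complete.
\end{thm}

\begin{proof}
In an instance of $\LCSP(\Gamma,\mathcal S_\Delta)$, every pair of variables can be given a vacuous constraint from $\Delta$. So this problem reduces to $\FCSP_r(\Gamma,\Delta,\mathcal S)$, and Lemma~\ref{lem:m} gives the hardness claim.

Now assume that there is a Taylor polymorphism, and put $\mathcal T=\mathcal S_\Delta$. If a value lies in a part of every $E\in\Delta$, then fewer than $r$ variables take that value in any solution. Try all choices for the variables taking such values. For each choice, check the lists and constraints among these variables, impose their constraints on the remaining lists, and delete them. Then remove these values from all lists. We obtain polynomially many instances, in each of which every value avoids all parts of some $E\in\Delta$.

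For such an instance, let $\Phi$ consist of all $(v,X)$ where $X$ is a part of a member $E$ of $\Delta$. Condition \eqref{eq:flag} holds with $R=E$. Declare $(u,X)$ and $(v,X)$ to clash if $u$ and $v$ carry a constraint from $\Delta$ having $X$ as a part.

The pattern of a solution $\alpha$ is legal. Each $\alpha(v)$ avoids all parts of some $E\in\Delta$, and then so does every value in $L_{[\alpha]}(v)$. Thus $[\alpha]$ is tame, and (S1) holds.

For (S2), let $\sigma=\sigma_1\cup\dots\cup\sigma_4$ with each $\sigma_i$ legal. Label a variable $v$ by the set $\{(i,X)\mid(v,X)\in\sigma_i\}$. The number of possible labels depends only on $D$. Suppose that $r$ bad variables share a label. Two of them, $u$ and $v$, carry a constraint $E\in\Delta$. Since $u$ is bad, $L_\sigma(u)$ meets a part $X$ of $E$, so $(u,X)\in\sigma_i$ for some $i$. Then $(v,X)\in\sigma_i$ as well, contradicting legality. The number of bad variables is therefore bounded by a constant, and Theorem~\ref{thm:algorithm} applies.
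\end{proof}

\begin{eg}
If every member of $\mathcal S_\Delta$ has at most two elements, then $\FCSP_r(\Gamma,\Delta,\mathcal S)$ is in \Poly\ for every $\Gamma$. In particular this holds for $3$-compatible colouring, with lists and arbitrary further binary constraints.
\end{eg}

\begin{proof}
On a triple within one sort, take the majority value. On other triples, take the least entry in a fixed linear order. This is a conservative weak near unanimity operation. It is a polymorphism because each $R_{S,T}$ joins one sort to one sort, and majority preserves every relation between two sets of size at most two.
\end{proof}

The next example has three-element lists on the tractable side, and contains HORN3SAT.

\begin{eg}
The input is a set of Horn clauses with at most three literals, a set of further clauses of the form $\neg x\vee y\vee z$, and a graph on the further clauses. The task is to satisfy the Horn clauses and select a true literal in each further clause. The clauses selecting their second literal must form a stable set, and those selecting their third literal must form a clique. This problem is in \Poly.
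\end{eg}

\begin{proof}
Let $\mathcal S$ consist of the subsets of three disjoint chains
\[
0<1,\qquad h_1<h_2<h_3,\qquad e<a<c.
\]
Propositional variables use the first chain. A Horn clause is a variable on the second chain whose value selects a literal, with $h_3$ used for the positive literal if there is one. A further clause is a variable on the third chain, with $e,a,c$ selecting its literals in order. Let $\Delta$ consist of the two relations with single parts $\{a\}$ and $\{c\}$, and use them for edges and non-edges respectively. All other pairs receive a vacuous constraint from $\Delta$.

A list in $\mathcal S_\Delta$ does not contain both $a$ and $c$. Each constraint forbids one pair of values. On lists in $\mathcal S_\Delta$, a constraint that is not vacuous forbids a pair in which at least one entry is the greatest element of its list. Such a constraint is preserved by minimum. So minimum, in a linear order extending the orders on the sorts, is a semilattice polymorphism of $\mathbb B(\Gamma,\mathcal S_\Delta)$.
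\end{proof}

\section{Matrix partitions}\label{sec:matrix}

Let $M$ be a $D\times D$ matrix over $\{0,1,*\}$ and let $\mathcal S$ be a list family. An instance of $\Part(M,\mathcal S)$ is a loopless digraph with lists from $\mathcal S$. A solution respects the lists and, for distinct $u,v$, satisfies $M(\alpha(u),\alpha(v))\ne0$ if $(u,v)$ is an arc, and $M(\alpha(u),\alpha(v))\ne1$ otherwise. These are constraints from $\Gamma_M=\{R_0,R_1\}$, where $R_i=\{(x,y)\mid M(x,y)\ne i\}$.

A \emph{cross} in a pair of lists $(S,T)$ consists of $a,c\in S$ and $b,d\in T$ with
\[
M(a,b)=0,\qquad M(c,d)=1,\qquad M(a,d)=M(c,b)=*.
\]
It is \emph{principal} if $a=b$ and $c=d$. It is \emph{wide} in $(S,T)$ if there are $z\in S$ and $z'\in T$ extending it to a submatrix
\[
\begin{array}{c|ccc}
 &b&d&z'\\\hline
a&0&*&*\\
c&*&1&*\\
z&*&*&?
\end{array}
\]
in which the last entry is arbitrary. A \emph{skew configuration} of $(M,\mathcal S)$ is a non-principal cross that is wide in some pair of lists from $\mathcal S$.

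Call a family $\mathcal U$ of lists \emph{reduced} if, for all $S,T\in\mathcal U$, including $S=T$,
\begin{enumerate}
\item[(i)] no row or column of the submatrix on $S\times T$ contains both $0$ and $1$, and
\item[(ii)] every cross in $(S,T)$ is wide in $(S,T)$.
\end{enumerate}

\begin{lem}\label{lem:reduce}
An instance of $\Part(M,\mathcal S)$ can be replaced, in polynomial time, by polynomially many instances whose lists form reduced families. The original has a solution if and only if one of the new instances does.
\end{lem}

\begin{proof}
For $X\subseteq D$ of size one or two, let $V_X$ be the set of vertices whose list contains $X$. Call $X$ \emph{present} if $V_X\ne\varnothing$. We only shrink lists and delete vertices, so an absent set stays absent. It suffices to replace an instance by polynomially many instances, each of which either has a reduced family of lists or has fewer present sets. This step need then be iterated only a constant number of times.

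Suppose that (i) fails in a row. Then $M(a,b)=0$ and $M(a,d)=1$ for some present sets $\{a\}$ and $\{b,d\}$. In one new instance, remove $a$ from every list. In the others, choose a vertex $u\in V_{\{a\}}$ to take the value $a$, remove all values inconsistent with this choice from the other lists, and delete $u$. Every other vertex loses $b$ or $d$, so $\{b,d\}$ becomes absent. Columns are treated symmetrically.

Now suppose that (i) holds but some cross $a,c,b,d$ in $(S,T)$ is not wide. By symmetry, assume that there is no suitable $z'\in T$. By (i), each $t\in T$ satisfies $M(a,t)=0$ or $M(c,t)=1$. Take a vertex $v$ with list $T$ and form two branches.
\begin{itemize}
\item Restrict $L(v)$ to $\{t\in T\mid M(a,t)=0\}$. Remove $a$ from the list of each $u\ne v$ for which $(u,v)$ is an arc.
\item Restrict $L(v)$ to the rest of $T$. Remove $c$ from the list of each $u\ne v$ for which $(u,v)$ is not an arc.
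\end{itemize}
Every solution survives in one branch, both branches shrink $L(v)$, and the sets $V_{\{a,c\}}$ in the two branches are disjoint. Continue branching until (ii) holds or a present set becomes absent. Condition (i) is preserved.

This tree has depth at most $|D|n$. All its internal nodes have the same present sets. Assign to each internal node a tuple $(u_X)$, with $u_X\in V_X$ for each present $X$. Incomparable nodes receive different tuples, because some $V_X$ was split at their last common ancestor. So there are at most $n^{|D|^2}$ internal nodes at each depth.
\end{proof}

A \emph{split pair} is a set $\{a,c\}$ with $M(a,a)=0$ and $M(c,c)=1$. For a family $\mathcal U$, let $\mathcal U_0$ consist of the subsets of members of $\mathcal U$ that contain no split pair.

\begin{thm}\label{thm:matrix}
Suppose that $(M,\mathcal S)$ has no skew configuration. If $\mathbb B(\Gamma_M,\mathcal U_0)$ has a Taylor polymorphism for every reduced $\mathcal U\subseteq\mathcal S$, then $\Part(M,\mathcal S)$ is in \Poly. Otherwise it is \NP-complete. For symmetric $M$, the same holds for undirected inputs.
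\end{thm}

\begin{proof}
Let $\mathcal U\subseteq\mathcal S$ be reduced and let $S,T\in\mathcal U$. We first show that
\begin{equation}\label{eq:principal}
a,c\in S,\quad b,d\in T,\quad M(a,b)=0,\quad M(c,d)=1\quad\Longrightarrow\quad a=b,\ c=d.
\end{equation}
By (i), the entries $M(a,d)$ and $M(c,b)$ are both $*$. So these values form a cross. It is wide by (ii), and hence principal by hypothesis.

It follows from \eqref{eq:principal} that, for $S,T\in\mathcal U_0$, at least one of $R_0,R_1$ contains $S\times T$. Given an instance of $\LCSP(\Gamma_M,\mathcal U_0)$, each ordered pair of variables therefore carries at most one non-vacuous constraint. Impose it by an arc or a non-arc as appropriate. If there is none, choose a vacuous option. These choices can be made symmetrically when $M$ is symmetric. This is a reduction to $\Part(M,\mathcal S)$, and Lemma~\ref{lem:m} gives the hardness claim.

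For the algorithm, Lemma~\ref{lem:reduce} allows us to assume that the lists form a reduced family $\mathcal U$. There are only finitely many possible families. Put $\mathcal T=\mathcal U_0$. For each $v$ whose list contains a split pair, introduce the flags $(v,\{x\})$ for all $x\in L(v)$ with $M(x,x)\ne*$.

Suppose that $(v,\{a\})$ is such a pair and $M(a,a)=0$. Choose $c\in L(v)$ with $M(c,c)=1$. By \eqref{eq:principal}, neither $M(a,y)$ nor $M(y,a)$ is $0$ for any $y\in L(v)\setminus\{a\}$. So \eqref{eq:flag} holds with $R=R_0$. The case of a diagonal entry $1$ is symmetric and uses $R_1$.

Let two flags $(u,\{x\})$ and $(v,\{x\})$ clash if giving the value $x$ to both $u$ and $v$ violates a constraint between them. The pattern of a solution is legal. It has at most one flag at each vertex, so it permits no split pair and is tame. This proves (S1).

For (S2), take four legal patterns $\sigma_i$ and label $v$ by $\{(i,x)\mid(v,\{x\})\in\sigma_i\}$. Suppose that two bad vertices of their union share a label. There is then a split pair $\{a,c\}$ such that some $\sigma_i$ contains both of their $a$-flags, and some $\sigma_j$ contains both of their $c$-flags. The first condition says that there is no arc between the vertices, and the second says that there is one. So there are at most $2^{4|D|}$ bad vertices, and Theorem~\ref{thm:algorithm} applies.
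\end{proof}

\section{Conclusions and complexity}\label{sec:conc}

Theorem~\ref{thm:main} shows that, for compatible colouring constraints, a full problem has the complexity of the ordinary CSP left on the lists where fullness is vacuous. The algorithm uses the template only through bounded width and the operation $m$. We restricted attention to digraph constraints because Theorem~\ref{thm:known} then supplies both whenever the problem is not \NP-complete. For constraints of higher arity, linear equations can occur, and the consistency computation of Section~\ref{sec:alg} is no longer enough.

For matrix partitions, the cases not covered here all contain a skew configuration. Some of them are known to be tractable by other methods, such as the clique cutset problem \cite{FHKM}. The difficulty for our approach is (S2). Suppose, for instance, that every pair of variables forbids one of the two assignments $(a,c)$ and $(c,a)$. The all-$a$ and all-$c$ patterns are both legal, yet their union permits both values at every variable. The bounded inclusion--exclusion of Lemma~\ref{lem:rank} is then unavailable. A polynomial time treatment of such configurations, in the presence of arbitrary tractable digraph constraints, remains to be found.

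\end{document}
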